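# Shallow hitting edge sets in regular hypergraphs: the sharp constant and the order of the second term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(r)$ be the least $t$ such that every regular $r$-uniform hypergraph of positive degree has a set of edges covering each vertex at least once and at most $t$ times. The best previous bounds were $\lfloor\log_2(r+1)\rfloor\le f(r)\le 100\ln r$. We prove that
$$f(r)=\mathrm e\ln r-\Theta(\ln\ln r).$$
We obtain the corresponding result for near-regular hypergraphs. The lower bounds hold even for $r$-partite hypergraphs of arbitrarily large girth.

## 1. Introduction

Hypergraphs are finite and may have parallel edges. A set $M$ of edges is a *$t$-shallow hitting edge set* if $1\le \deg_M(v)\le t$ for every vertex $v$. A hypergraph is *$\mu$-near-regular* if its minimum degree $\delta$ and maximum degree $\Delta$ satisfy $\delta\ge1$ and $\Delta\le\mu\delta$. Let $f(r,\mu)$ be the least $t$ such that every $r$-uniform $\mu$-near-regular hypergraph has a $t$-shallow hitting edge set, and put $f(r)=f(r,1)$.

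### Previous results

Planken and Ueckerdt [7] proved
$$f(r,\mu)\le(1+o(1))\,\mathrm e\mu r\qquad\text{and}\qquad f(r)\ge\lfloor\log_2(r+1)\rfloor\approx1.44\ln r,$$
and posed the determination of $f(r)$ as their main open problem. For regular hypergraphs of girth at least four they obtained the upper bound $(4.319\ldots+o(1))\ln r$. Recently Alon, Haxell, Milojević and Verstraëte [1, Theorem 1.2] found the order of magnitude by proving $f(r)\le100\ln r$. To our knowledge these are the best previous bounds for large $r$.

### New results

We improve both bounds. This determines the leading constant, and also the sign and order of the next term.

**Theorem 1.** As $r\to\infty$,
$$\mathrm e\ln r-\left(\mathrm e+\tfrac12\right)\ln\ln r-O(\ln\ln\ln r)\ \le\ f(r)\ \le\ \mathrm e\ln r-\tfrac12\ln\ln r+O(\ln\ln\ln r).$$

This is the case $\mu=1$, $c=\mathrm e$, $\kappa=1$ of the following theorem.

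**Theorem 2.** Fix $\mu\ge1$. Let $c>\mu$ be the unique solution of $c\ln(c/\mu)-c+\mu=1$, and let $\kappa=\ln(c/\mu)$. As $r\to\infty$,
$$f(r,\mu)\le c\ln r-\frac1{2\kappa}\ln\ln r+O(\ln\ln\ln r)$$
and
$$f(r,\mu)\ge c\ln r-\frac{c-\mu+3/2}{\kappa}\ln\ln r-O(\ln\ln\ln r).$$
The lower bound is witnessed by $r$-partite hypergraphs of arbitrarily large girth.

In particular, the optimal constant in the girth-four result of [7] is also $\mathrm e$. For unbounded $\mu$, splitting each vertex into vertices with degrees in $[\delta,2\delta)$ gives $f(r,\mu)\le\lfloor\mu\rfloor f(r,2)=O(\mu\ln r)$, with an absolute implied constant. We do not determine the exact coefficient of $\ln\ln r$.

### Method

After a degree reduction, it is natural to sample edges once and apply the local lemma. This needs failure probabilities of order $1/(r\ln r)$ and produces a positive $\ln\ln r$ term. To get a negative term we use two rounds. The first round leaves some vertices uncovered and some nearly full, and we arrange that these two kinds of vertices interact weakly. The second round completes the cover.

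Codegrees are arbitrary, so the quantities we must control in the first round need not be concentrated. We handle this with a version of the local lemma in which bad events are penalised (Lemma 4).

Several ingredients come from earlier work. Degree reduction by repeated halving is standard; see Bollobás, Pritchard, Rothvoß and Scott [2]. A different two-round experiment is used in [7] for girth four. Lemma 4 builds on the lopsided local lemma of Erdős and Spencer [5]. It is also related to the idea of Haeupler, Saha and Srinivasan [6] of enforcing a random subfamily of the constraints and estimating the rest in the conditional distribution. The lower bound is a first-moment argument in the spirit of Erdős [3].

## 2. Preliminaries

Throughout, $\mu$ is fixed and $r$ is sufficiently large. Implied constants depend only on $\mu$ unless stated otherwise. Put
$$L=\ln r,\qquad \ell=\ln L,\qquad \rho=c/\mu .$$
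We write $E_v$ for the set of edges containing $v$. Since $1/\mu=\rho\ln\rho-\rho+1\le(\rho-1)^2/2$, we have
$$1<\rho\le\mathrm e,\qquad c-\mu>1. \tag{1}$$

Let $\pi_m(k)=\mathrm e^{-m}m^k/k!$. If $m=\mu L+y$ and $k=cL+z$ with $y,z=O(\ell)$, then
$$\ln\bigl(r\,\pi_m(k)\bigr)=(\rho-1)y-\kappa z-\ell/2+O(1). \tag{2}$$
Indeed, Stirling's formula gives $\ln\pi_m(k)=-\bigl(m-k+k\ln(k/m)\bigr)-\frac12\ln k+O(1)$. At $(m,k)=(\mu L,cL)$ the expression in brackets has value $L$ and gradient $(1-\rho,\kappa)$. Its second derivatives nearby are $O(1/L)$.

**Lemma 3.** It suffices to prove the upper bound for $r$-uniform hypergraphs whose degrees all lie in $[d,(\mu+1/L)d]$, where $L^4\le d\le3L^4$.

*Proof.* Replace every edge by the same number of parallel copies, so that $\delta\ge L^4$. A $t$-shallow hitting edge set of the new hypergraph gives one of the original: take each edge of which some copy was chosen.

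Suppose that $\delta>3L^4$ and $\Delta\le(\mu+1)\delta$. Keep each edge independently with probability $1/2$. By Hoeffding's inequality, the new degree of a vertex of degree $D$ differs from $D/2$ by more than $\sqrt{D\ln(r\Delta)}$ with probability at most $2(r\Delta)^{-2}$. Each of these events is mutually independent of all but at most $(r-1)\Delta$ others.

The symmetric local lemma [4, 8] says that events of probability at most $p$, each mutually independent of all but at most $n$ others, can all be avoided if $\mathrm ep(n+1)\le1$. So there is a spanning subhypergraph in which every degree is multiplied by a factor in $[(1-\eta)/2,(1+\eta)/2]$, where
$$\eta=O\Bigl(\sqrt{(L+\ln\delta)/\delta}\Bigr).$$

Repeat this step until $\delta\le3L^4$. Each step multiplies $\delta$ by a factor between $1/3$ and $2/3$, and multiplies $\Delta/\delta$ by at most $1+3\eta$. As $\delta$ decreases geometrically, the values of $\eta$ used up to any point sum to $O(L^{-3/2})$. Hence $\Delta/\delta\le\mu+1/L$ throughout, which justifies each step. At the end $L^4\le\delta\le3L^4$. ∎

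## 3. A local lemma with penalties

Let $X$ be a random subset of a finite set $E$ that contains each $e$ independently with probability $p_e\in(0,1)$.

A *pattern* is a pair $\alpha=(I_\alpha,F_\alpha)$ with $F_\alpha\subseteq I_\alpha\subseteq E$ and $I_\alpha\neq\emptyset$. It *occurs* if $X\cap I_\alpha=F_\alpha$, and $\mathbb P(\alpha)$ denotes the probability of this event. Patterns $\alpha,\beta$ *conflict* if some element of $I_\alpha\cap I_\beta$ lies in exactly one of $F_\alpha,F_\beta$.

Let $\mathcal A$ be a finite indexed family of patterns. For $S\subseteq\mathcal A$, let $S_X$ be the set of patterns of $S$ that occur. For a function $x$ on $\mathcal A$, write $x(S)=\sum_{\alpha\in S}x_\alpha$.

Fix $\varepsilon\in(0,1]$ and put
$$b_\alpha=\exp\Bigl(\varepsilon|F_\alpha|+\varepsilon\sum_{e\in I_\alpha}p_e\Bigr),\qquad q_\alpha=b_\alpha\,\mathbb P(\alpha).$$
Call $x:\mathcal A\to[0,\infty)$ *$\varepsilon$-light* if, for every $e\in E$,
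$$\sum_{\alpha:\,e\in I_\alpha}x_\alpha\le\varepsilon\qquad\text{and}\qquad\sum_{\alpha:\,e\in F_\alpha}x_\alpha\le\varepsilon p_e.$$
In that case $x_\alpha\le1$ for all $\alpha$. If $\beta$ conflicts with $\alpha$, then $I_\beta$ meets $F_\alpha$ or $F_\beta$ meets $I_\alpha$. So the set $\Gamma(\alpha)$ of patterns conflicting with $\alpha$ satisfies
$$\exp\bigl(x(\Gamma(\alpha))\bigr)\le b_\alpha. \tag{3}$$

Now fix an $\varepsilon$-light $x$ and *penalties* $h_\alpha\ge0$. Also fix a family of *admissible* subsets of $\mathcal A$ that contains $\emptyset$ and is closed under taking subsets. Define
$$W_S(X)=\mathbf 1[S_X\text{ is admissible}]\,\mathrm e^{-h(S_X)},\qquad Z(S)=\mathbb E\,W_S(X).$$
Call $S$ *good* if $Z(S')\le \mathrm e^{x(S\setminus S')}Z(S)$ for all $S'\subseteq S$. Since $Z(\emptyset)=1$, a good set has $Z(S)>0$. For good $S$, let $\mathbb P_S$ be the probability measure with density $W_S/Z(S)$ with respect to $\mathbb P$.

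**Lemma 4.**

(i) Let $S$ be good, $R\subseteq\mathcal A$, $\theta:\mathcal A\to[0,1]$ and $\tau\ge0$. Let $\mathcal E_R$ be the event that all patterns in $R$ occur. Then
$$\mathbb P_S\Bigl(\mathcal E_R\text{ and }\sum_{\gamma\in S_X}\theta_\gamma h_\gamma\ge\tau\Bigr)\le\mathbb P(\mathcal E_R)\Bigl(\prod_{\alpha\in R}b_\alpha\Bigr)\exp\Bigl(-\tau+2\sum_{\gamma\in\mathcal A}\theta_\gamma x_\gamma\Bigr).$$
In particular, $\mathbb P_S(\alpha)\le q_\alpha$ for every $\alpha\in\mathcal A$.

(ii) Suppose that $Z(S\cup\{\alpha\})\ge(1-x_\alpha/2)Z(S)$ whenever $S$ is good and $\alpha\notin S$. Then $\mathcal A_X$ is admissible for some $X$.

*Proof.* (i) We may assume $\mathbb P(\mathcal E_R)>0$. Put $\Gamma=\bigcup_{\alpha\in R}\Gamma(\alpha)$. Obtain $X'$ from $X$ by resetting the coordinates in $\bigcup_{\alpha\in R}I_\alpha$ to the values prescribed by $R$. Then $X'$ has the law of $X$ conditioned on $\mathcal E_R$.

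Every pattern outside $\Gamma$ that occurs in $X$ also occurs in $X'$. So $W_{S'}(X')\le W_{S'\setminus\Gamma}(X)$ for every $S'$. As $S$ is good, it follows that for every $Q\subseteq S$,
$$\mathbb E\bigl[\mathbf 1_{\mathcal E_R}W_{S\setminus Q}\bigr]\le\mathbb P(\mathcal E_R)\,Z\bigl(S\setminus(Q\cup\Gamma)\bigr)\le\mathbb P(\mathcal E_R)\,\mathrm e^{x(\Gamma)+x(Q)}Z(S). \tag{4}$$

Now choose $Q$ at random, independently of $X$, including each $\gamma\in S$ independently with probability $\theta_\gamma$. For fixed $X$,
$$W_S\exp\Bigl(\sum_{\gamma\in S_X}\theta_\gamma h_\gamma\Bigr)\le\mathbb E_Q\bigl[W_S\,\mathrm e^{h(Q_X)}\bigr]\le\mathbb E_Q\,W_{S\setminus Q}.$$
The first inequality is Jensen's. The second holds because subsets of admissible sets are admissible. Also, since $x_\gamma\le1$,
$$\mathbb E_Q\,\mathrm e^{x(Q)}=\prod_{\gamma\in S}\bigl(1+\theta_\gamma(\mathrm e^{x_\gamma}-1)\bigr)\le\exp\Bigl(2\sum_\gamma\theta_\gamma x_\gamma\Bigr).$$
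Average (4) over $Q$, and apply (3) and Markov's inequality. For the last assertion take $R=\{\alpha\}$, $\theta=0$ and $\tau=0$.

(ii) We show by induction on $|S|$ that every $S$ is good. Given $S'\subsetneq S$, add the elements of $S\setminus S'$ one at a time. Each is added to a set smaller than $S$, which is good. So adding $\alpha$ multiplies $Z$ by at least $1-x_\alpha/2\ge\mathrm e^{-x_\alpha}$, and $S$ is good. In particular $Z(\mathcal A)>0$. ∎

The following special case is a form of the lopsided local lemma.

**Corollary 5.** If $(2q_\alpha)_{\alpha\in\mathcal A}$ is $\varepsilon$-light, then for some $X$ no pattern of $\mathcal A$ occurs.

*Proof.* Take $x=2q$ and $h=0$, and let only $\emptyset$ be admissible. For good $S$ we have $Z(S\cup\{\alpha\})/Z(S)=1-\mathbb P_S(\alpha)\ge1-q_\alpha$. Apply Lemma 4(ii). ∎

## 4. The upper bound: first round

Let $H=(V,E)$ be as in Lemma 3. Every degree is at most $L^5$, so each vertex shares an edge with at most $rL^5$ vertices. Put
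$$K=17+16(c-\mu),\qquad t=\Bigl\lceil cL-\frac{\ell/2-K\ln\ell}{\kappa}\Bigr\rceil .$$
We shall find a $t$-shallow hitting edge set. Put also
$$s=L-10\ell,\qquad m=(\mu+1/L)s,\qquad \xi=r\,\pi_m(t),\qquad J=\lceil\ell^3\rceil.$$
Then $\mathrm e^{-s}=L^{10}/r$. By (1) and (2),
$$\xi=\Theta\bigl(L^{-10(c-\mu)}\ell^{-K}\bigr),\qquad\text{and in particular}\qquad \xi\le L^{-10}. \tag{5}$$

Given $X\subseteq E$, write $D_v=\deg_X(v)$ and $j_v=t-D_v$. Let $U=\{v:D_v=0\}$, and call $v$ *heavy* if $D_v\ge t-J$. For an edge $e$ put
$$\Phi_e=\sum_{v\in e,\ v\text{ heavy}}\rho^{-j_v}.$$

**Proposition 6.** There is a set $X\subseteq E$ with the following properties.

- **(P1)** $j_v\ge0$ for every vertex $v$.
- **(P2)** $|e\cap U|\le L^{14}$ and $\sum_{v\in e}4^{-j_v}\le L^2$ for every edge $e$.
- **(P3)** $\frac1d\sum_{e\in E_v}|e\cap U|\le\ell^{10}L^{10}$ for every heavy vertex $v$.
- **(P4)** $\frac1d\sum_{e\in E_u}\Phi_e\le\ell^{13}\xi$ for every $u\in U$.

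*Proof.* We apply Lemma 4 with $p_e=p:=s/d$ and $\varepsilon=1/L$.

**Step 1: degree estimates.** Let $a=t/m$. Then $a=\rho+O(\ell/L)$. Hence $1+\Omega(1)\le a\le3$, and $a^j=O(\rho^j)$ for $0\le j\le J$. We claim that
$$\mathbb P(D_v=k)\le \mathrm e^{k/L}\,a^{t-k}\,\xi/r\qquad\text{for all }k\ge0. \tag{6}$$
The variable $D_v$ is binomial with some mean $y\le m$. For $k\ge m$ this gives
$$\mathbb P(D_v=k)\le\mathrm e^{pk}\pi_y(k)\le\mathrm e^{k/L}\pi_m(k).$$
Since $\pi_m(k)a^k=\mathrm e^{-m}t^k/k!$ is maximised at $k=t$, (6) follows for these $k$. For $k<m$, the right side of (6) is at least
$$a^{t-m}\xi/r=\exp\bigl((\kappa(c-\mu)-1+o(1))L\bigr).$$
This exceeds $1$, because $\kappa(c-\mu)-1=\mu(\rho-1-\ln\rho)>0$.

Define
$$h(k)=\begin{cases}L^{-11}\ell^{-1},&k=0,\\[2pt] 4^{k-t},&0<k<t-J,\\[2pt] \rho^{\min(k-t,\,0)}/(\ell^4L\xi),&k\ge t-J.\end{cases}$$
By (1) and (5),
$$\begin{aligned}&h(k)>L^2&&\text{for }k\ge t,\\ &h(k)\ge4^{k-t}&&\text{for }0\le k\le t,\\ &h(k)\ge\mathrm e^{-J}&&\text{for }k=0\text{ and for }k\ge t-J.\end{aligned} \tag{7}$$
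Moreover,
$$\mathbb E\bigl[h(D_v)\,\mathrm e^{2D_v/L}\bigr]=O\Bigl(\frac1{\ell rL}\Bigr). \tag{8}$$
To see this, split according to the value $k$ of $D_v$, using (6) for $k>0$.

- The value $k=0$ contributes at most $\mathrm e^{-s}h(0)=1/(\ell rL)$.
- The values $0<k<t-J$ contribute $O\bigl((\xi/r)\sum_{j\ge0}(3/4)^j\bigr)=O(L^{-10}/r)$.
- Each of the $J+1$ values $t-J\le k\le t$ contributes $O(1/(\ell^4rL))$.
- The values $k>t$ contribute $O(1/(\ell^4rL))$ in total, since $\sum_{k>t}\mathrm e^{3k/L}a^{t-k}=O(1)$.

In the same way,
$$\mathbb E\bigl[\mathrm e^{D_v/L}\mathbf 1[D_v\ge t-J]\bigr]=O(J\rho^J\xi/r)\le\mathrm e^J/r. \tag{9}$$

Let $w_{uv}=|E_u\cap E_v|/d$, and note that $\sum_vw_{uv}\le(\mu+1)r$. Call $(u,v)$ *close* if $w_{uv}>\ell^4/L$. For a close pair, conditional on $D_u=0$, the variable $D_v$ is binomial with mean at most $m-\ell^4/2$. Using $\mathbf 1[D_v\ge t-J]\le a^{D_v-t+J}$, we get
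$$\begin{aligned}\mathbb E\bigl[\mathrm e^{D_v/L}\mathbf 1[D_u=0,\ D_v\ge t-J]\bigr]&\le\mathrm e^{-s}a^{J-t}\exp\bigl((a\mathrm e^{1/L}-1)(m-\ell^4/2)\bigr)\\&\le r^{-2}\mathrm e^{-\Omega(\ell^4)}.\end{aligned} \tag{10}$$
The last step uses $a^{-t}\mathrm e^{(a-1)m}=O(\sqrt L\,\xi/r)$, which is Stirling's formula.

**Step 2: the patterns.** The family $\mathcal A$ has two kinds of patterns.

- For each $v\in V$ and $F\subseteq E_v$ there is a *star pattern* $\alpha=(E_v,F)$ *at $v$*. We set $h_\alpha=h(|F|)$ and $x_\alpha=6h_\alpha q_\alpha$. We call it *empty* if $F=\emptyset$ and *heavy* if $|F|\ge t-J$.
- For each close ordered pair $(u,v)$ and each $F\subseteq E_v\setminus E_u$ with $|F|\ge t-J$ there is a *pair pattern* $\alpha=(E_u\cup E_v,F)$. We set $h_\alpha=0$ and $x_\alpha=2q_\alpha$.

Patterns with different indices are regarded as distinct. In all cases $b_\alpha=O(\mathrm e^{|F_\alpha|/L})$.

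We check that $x$ is $\varepsilon$-light. By (8),
$$\sum_{\alpha\text{ a star pattern at }v}x_\alpha=O\Bigl(\frac1{\ell rL}\Bigr). \tag{11}$$
Given $e\in E_v$, symmetry and (8) show that the part of this sum with $e\in F_\alpha$ is
$$O\Bigl(\mathbb E\bigl[h(D_v)\,\mathrm e^{D_v/L}D_v/d\bigr]\Bigr)=O\Bigl(\frac{p}{\ell rL}\Bigr).$$
Summing over the $r$ vertices of $e$, the star patterns contribute $O(\varepsilon/\ell)$ and $O(\varepsilon p/\ell)$ to the two sums in the definition of lightness.

At most $2r^2L^5$ close pairs have $e\in E_u\cup E_v$. By (10), the pair patterns therefore contribute at most $\mathrm e^{-\Omega(\ell^4)}=o(\varepsilon p)$ to each sum. So $x$ is $\varepsilon$-light.

**Step 3: the admissible sets.** Say that star patterns $\alpha$ at $u$ and $\beta$ at $v$ are *linked* if one is empty, the other is heavy, and $0<w_{uv}\le\ell^4/L$. Put $\theta_{\alpha\beta}=Lw_{uv}/\ell^4\le1$ for linked patterns, and $\theta_{\alpha\beta}=0$ for all other $\alpha,\beta\in\mathcal A$. By (11), for every $\beta$,
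$$\sum_\gamma\theta_{\beta\gamma}x_\gamma=O(\ell^{-5}). \tag{12}$$

We also have, for every star pattern $\alpha$,
$$1+\sum_{\beta\text{ linked to }\alpha}b_\beta\,\mathbb P(\beta\mid\alpha)\le\mathrm e^{2\ell^4}. \tag{13}$$
To prove this, let $\alpha$ be at $u$. The linked patterns lie at no more than $rL^5$ vertices $v$. If $\alpha$ is empty, conditioning on it stochastically decreases $D_v$, so by (9) each $v$ contributes $O(\mathrm e^J/r)$. If $\alpha$ is heavy, the only pattern at $v$ that can be linked to it is the empty pattern $\beta$. When it is linked, $b_\beta=O(1)$ and
$$\mathbb P(\beta\mid\alpha)\le(1-p)^{|E_v\setminus E_u|}\le\mathrm e^{-s(1-\ell^4/L)}\le L^{10}\mathrm e^{\ell^4}/r.$$
This proves (13).

Call $B\subseteq\mathcal A$ *admissible* if the following hold.

- **(A1)** $B$ contains no pair pattern.
- **(A2)** For every edge $e$, the star patterns of $B$ at vertices of $e$ have total penalty at most $L^2$.
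- **(A3)** For every $\beta\in B$, we have $\sum_{\gamma\in B}\theta_{\beta\gamma}h_\gamma\le\ell^5$.

This family contains $\emptyset$ and is closed under taking subsets.

**Step 4: the hypothesis of Lemma 4(ii).** Let $S$ be good and $\alpha\notin S$. Put $\lambda=1-Z(S\cup\{\alpha\})/Z(S)$. We must show that $\lambda\le x_\alpha/2$.

We have $W_{S\cup\{\alpha\}}=W_S$ unless $\alpha$ occurs, so $\lambda\le\mathbb P_S(\alpha)\le q_\alpha$. This suffices if $\alpha$ is a pair pattern or $h_\alpha\ge1$.

Now let $\alpha$ be a star pattern at $u$ with $h_\alpha<1$. Since $1-\mathrm e^{-h_\alpha}\le h_\alpha$,
$$\lambda\le h_\alpha q_\alpha+\mathbb P_S\bigl(\alpha\text{ occurs and }S_X\cup\{\alpha\}\text{ is not admissible}\bigr).$$
Under $\mathbb P_S$ the set $S_X$ is admissible. So the last event can happen in only two ways.

*Condition (A2) fails.* Then for some $e\in E_u$, the star patterns of $S_X$ at vertices of $e$ have total penalty more than $L^2-1$. Apply Lemma 4(i) with $R=\{\alpha\}$, taking $\theta$ to be the indicator of the star patterns at vertices of $e$. Here $\sum_\gamma\theta_\gamma x_\gamma\le\varepsilon$ by lightness. Summing over $e\in E_u$, this case has probability at most
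$$L^5q_\alpha\mathrm e^{2-L^2}\le h_\alpha q_\alpha,$$
because $h_\alpha\ge4^{-t}=\mathrm e^{-O(L)}$ by (7).

*Condition (A3) fails.* Then $\alpha$ is empty or heavy. Moreover, some occurring pattern $\beta$, either equal to $\alpha$ or linked to it, satisfies $\sum_{\gamma\in S_X}\theta_{\beta\gamma}h_\gamma>\ell^5-1$. Apply Lemma 4(i) with $R=\{\alpha,\beta\}$ and $\theta_\gamma=\theta_{\beta\gamma}$, and sum over $\beta$. By (12) and (13), this case has probability at most
$$q_\alpha\,\mathrm e^{2\ell^4}\,\mathrm e^{2-\ell^5}\le h_\alpha q_\alpha,$$
because $h_\alpha\ge\mathrm e^{-J}$ by (7).

Hence $\lambda\le3h_\alpha q_\alpha=x_\alpha/2$.

**Step 5: conclusion.** By Lemma 4(ii), there is an $X$ for which $\mathcal A_X$ is admissible. Condition (A2) says that $\sum_{v\in e}h(D_v)\le L^2$ for every edge $e$. Together with (7) and the value of $h(0)$, this gives (P1) and (P2).

By (A1), no pair $(u,v)$ with $u\in U$ and $v$ heavy is close. So (A3) gives, for every heavy $v$,
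$$\frac1d\sum_{e\in E_v}|e\cap U|=\sum_{u\in U}w_{uv}\le\frac{\ell^4}{L}\cdot\frac{\ell^5}{h(0)}=\ell^{10}L^{10}.$$
Likewise, for every $u\in U$,
$$\frac1d\sum_{e\in E_u}\Phi_e=\sum_{v\text{ heavy}}w_{uv}\,\rho^{-j_v}\le\frac{\ell^4}{L}\cdot\ell^5\cdot\ell^4L\xi=\ell^{13}\xi .$$
These are (P3) and (P4). ∎

## 5. The upper bound: second round

Fix $X$ as in Proposition 6. We find $Y\subseteq E$ that covers $U$ and satisfies $\deg_Y(v)\le j_v$ for every $v$. Then $X\cup Y$ is a $t$-shallow hitting edge set.

Let $E'=\{e\in E:\Phi_e\le\ell^{14}\xi\}$ and $E'_v=E_v\cap E'$. By (P4), each $u\in U$ lies in at most $d/\ell$ edges outside $E'$.

Call $e\in E'$ *crowded* if $|e\cap U|>\ell^{13}L^{10}$, and *ordinary* otherwise. By (P3), a heavy vertex lies in at most $d/\ell^3$ crowded edges.

Put $\sigma=10\ell+16\ln\ell$. Let $Y$ contain each $e\in E'$ independently with probability
$$p_e=\begin{cases}\sigma/d,&e\text{ ordinary},\\ 15\ell^2/d,&e\text{ crowded}.\end{cases}$$
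Let $y_v=\sum_{e\in E'_v}p_e$. Then $y_v=O(\ell^2)$ for every $v$. For heavy $v$,
$$y_v\le(\mu+1/L)\sigma+15/\ell\le\mu\sigma+1. \tag{14}$$

For $u\in U$, let $N_u$ be the set of crowded edges at $u$ if there are at least $d/\ell$ of them. Otherwise let $N_u$ be the set of ordinary edges at $u$; in that case $|N_u|\ge(1-2/\ell)d$.

We apply Corollary 5 on the ground set $E'$, with $\varepsilon=\ell^{-2}$, to the following patterns:

- the *covering patterns* $(N_u,\emptyset)$, for $u\in U$;
- the *overload patterns* $(E'_v,F)$, for $v\in V$ and $F\subseteq E_v'$ with $|F|>j_v$.

By (P1), all these patterns have $I_\alpha\ne\emptyset$. If none of them occurs, then $Y$ is as required. Since $y_v=O(\ell^2)$, we have $b_\alpha=O(\mathrm e^{\varepsilon|F_\alpha|})$. Fix $e\in E'$.

**Covering patterns.** If $e$ is crowded, each covering pattern with $e\in N_u$ has probability at most $\mathrm e^{-15\ell}=L^{-15}$. By (P2) there are at most $L^{14}$ such patterns.

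If $e$ is ordinary, each such pattern has probability at most $\mathrm e^{-\sigma(1-2/\ell)}=O(L^{-10}\ell^{-16})$, and there are at most $\ell^{13}L^{10}$ of them.

In both cases their values $q_\alpha$ sum to $O(\ell^{-3})$. No covering pattern has $e\in F_\alpha$.

**Overload patterns.** Put $z_v=\rho$ if $v$ is heavy and $z_v=8$ otherwise, and let
$$G_v=z_v^{-j_v}\exp\bigl((z_v\mathrm e^\varepsilon-1)y_v\bigr).$$
Write $Y_v=\deg_Y(v)$. For $v\in e$, independence and the inequality $\mathbf 1[Y_v>j_v]\le z_v^{Y_v-j_v}$ give
$$\mathbb E\bigl[\mathrm e^{\varepsilon Y_v}\mathbf 1[Y_v>j_v]\bigr]\le G_v,\qquad \mathbb E\bigl[\mathrm e^{\varepsilon Y_v}\mathbf 1[Y_v>j_v,\ e\in Y]\bigr]\le z_v\mathrm e^\varepsilon p_e\,G_v .$$

For heavy $v$, (14) gives $G_v=O(\rho^{-j_v}\mathrm e^{(c-\mu)\sigma})$. Since $e\in E'$, it follows from (5) that
$$\sum_{v\in e,\ v\text{ heavy}}G_v=O\bigl(\ell^{14}\xi\,(L^{10}\ell^{16})^{c-\mu}\bigr)=O\bigl(\ell^{14+16(c-\mu)-K}\bigr)=O(\ell^{-3}).$$
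For every other $v$ we have $j_v>J$, so
$$G_v\le4^{-j_v}2^{-J}\mathrm e^{O(\ell^2)}\le4^{-j_v}L^{-3}.$$
By (P2), these terms sum to at most $1/L$ over $v\in e$.

Combining the two kinds of patterns,
$$\sum_{\alpha:\,e\in I_\alpha}2q_\alpha=O(\ell^{-3}),\qquad\sum_{\alpha:\,e\in F_\alpha}2q_\alpha=O(\ell^{-3}p_e).$$
So $2q$ is $\varepsilon$-light, and Corollary 5 supplies $Y$. This proves the upper bound in Theorem 2. ∎

## 6. The lower bound

In this section we use new parameters:
$$k=\lceil L^2\rceil,\qquad k'=\lfloor\mu k\rfloor,\qquad t=\Bigl\lfloor cL-\frac{(c-\mu+3/2)\ell+2(c-\mu+1)\ln\ell}{\kappa}\Bigr\rfloor .$$
For $p\in[0,1]$, let $\operatorname{Ent}(p)=-p\ln p-(1-p)\ln(1-p)$ and
$$\varphi(p)=\mathbb P\bigl(\operatorname{Bin}(k,p)=0\bigr)+\mathbb P\bigl(\operatorname{Bin}(k',p)>t\bigr).$$

**Lemma 7.** For all $p\in[0,1]$,
$$\lfloor r/2\rfloor\,\varphi(p)/k'\ \ge\ \operatorname{Ent}(p)+1/L.$$

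*Proof.* Let $p_0=(L-\ell-2\ln\ell)/k$, so that $k'p_0^2=O(1)$. For $p\le p_0$,
$$\varphi(p)\ge(1-p_0)^k=\Omega(\mathrm e^{-kp_0})=\Omega(L\ell^2/r).$$
For $p\ge p_0$, monotonicity and $t^2=O(k')$ give
$$\varphi(p)\ge\binom{k'}{t+1}p_0^{\,t+1}(1-p_0)^{k'}=\Omega\bigl(\pi_{k'p_0}(t+1)\bigr).$$
Here $k'p_0=\mu L-\mu(\ell+2\ln\ell)+o(1)$. So (2) gives
$$\ln\bigl(r\,\pi_{k'p_0}(t+1)\bigr)=\ell+2\ln\ell+O(1).$$
Thus $\varphi(p)=\Omega(L\ell^2/r)$ for all $p$, and the left side of the claimed inequality is $\Omega(\ell^2/L)$.

If $p\le4c/L$, this suffices, since $\operatorname{Ent}(p)=O(\ell/L)$. If $p>4c/L$, then $k'p\ge4t$, and Chebyshev's inequality gives $\varphi(p)\ge1/2$. The left side is then $\Omega(r/L^2)$, while the right side is at most $1$. ∎

**The construction.** Fix $r$, and let $N$ be a large multiple of $kk'$. Choose $r$ independent uniformly random partitions of $[N]$, of which $\lceil r/2\rceil$ have blocks of size $k$ and $\lfloor r/2\rfloor$ have blocks of size $k'$.

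The vertices of $H$ are the blocks, with blocks of different partitions regarded as distinct. Each $i\in[N]$ gives an edge, consisting of the $r$ blocks that contain $i$. Then $H$ is $r$-uniform and $r$-partite. All degrees are $k$ or $k'$, so $H$ is $\mu$-near-regular.

Fix $M\subseteq[N]$ and let $p=|M|/N$. Consider a random partition into blocks of size $n$. The probability that every block meets $M$ in between $1$ and $t$ elements is at most
$$(N+1)\,\mathbb P\bigl(1\le\operatorname{Bin}(n,p)\le t\bigr)^{N/n}.$$
Indeed, by symmetry we may fix the partition and choose $M$ uniformly among the sets of size $pN$. This is a $p$-random subset conditioned on having size $pN$. The conditioning event has probability at least $1/(N+1)$, since $pN$ is a mode of $\operatorname{Bin}(N,p)$.

Hence $M$ is a $t$-shallow hitting edge set with probability at most
$$(N+1)^r\exp\bigl(-N\lfloor r/2\rfloor\varphi(p)/k'\bigr).$$
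There are at most $\mathrm e^{N\operatorname{Ent}(p)}$ sets of size $pN$. By Lemma 7,
$$\mathbb P(H\text{ has a }t\text{-shallow hitting edge set})\le(N+1)^{r+1}\mathrm e^{-N/L}. \tag{15}$$
This is less than $1$ for large $N$. So $f(r,\mu)>t$, which is the lower bound in Theorem 2.

**Large girth.** Fix $g$. From here on, constants may also depend on $r$ and $g$. By (15), it suffices to show that $H$ has girth greater than $g$ with probability at least $N^{-O(1)}$.

Let $G$ be the incidence graph between elements and blocks. Call a cycle of $G$ *short* if its length is at most $2g$. We need $G$ to have no short cycle.

A cycle of length $2n$ is specified by a cyclic sequence of $n$ elements and a partition for each consecutive pair. There are $O(N^n)$ choices. Consecutive pairs must use different partitions, so the pairs assigned to any one partition are disjoint. The probability that every pair lies in a block of its assigned partition is therefore $O(N^{-n})$. So the expected number of short cycles is $O(1)$. With probability at least $1/2$ there are at most $C$ of them, for a constant $C$.

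Suppose this happens, and let $iB$ be an edge of $G$ on a short cycle. As $G$ has bounded degree and $N$ is large, there is an edge $i'B'$, with $B'$ in the same partition as $B$, that lies on no short cycle and is at distance more than $2g$ from $iB$. Exchange $i$ and $i'$ between $B$ and $B'$.

This destroys a short cycle and creates none. Indeed, a new cycle must contain either an old path from $\{i,B\}$ to $\{i',B'\}$, or an old path from $i'$ to $B'$ that avoids the edge $i'B'$. In both cases it is not short.

After at most $C$ exchanges no short cycle remains. Each $r$-tuple of partitions can be reached in this way from at most $(rN^2+1)^C$ tuples, and all tuples are equally likely. Hence $H$ has girth greater than $g$ with probability at least $\frac12(rN^2+1)^{-C}$. This completes the proof of Theorem 2, and so of Theorem 1. ∎

## References

[1] N. Alon, P. Haxell, A. Milojević and J. Verstraëte, *Spanning subhypergraphs with degree constraints*, arXiv:2609.13002 (2026).

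[2] B. Bollobás, D. Pritchard, T. Rothvoß and A. Scott, *Cover-decomposition and polychromatic numbers*, SIAM J. Discrete Math. 27 (2013), 240–256.

[3] P. Erdős, *On a combinatorial problem II*, Acta Math. Acad. Sci. Hungar. 15 (1964), 445–447.

[4] P. Erdős and L. Lovász, *Problems and results on 3-chromatic hypergraphs and some related questions*, in Infinite and Finite Sets, North-Holland, 1975, 609–627.

[5] P. Erdős and J. Spencer, *Lopsided Lovász local lemma and Latin transversals*, Discrete Appl. Math. 30 (1991), 151–154.

[6] B. Haeupler, B. Saha and A. Srinivasan, *New constructive aspects of the Lovász local lemma*, J. ACM 58 (2011), Article 28.

[7] T. Planken and T. Ueckerdt, *Shallow hitting edge sets in uniform hypergraphs*, arXiv:2307.05757 (2023).

[8] J. Spencer, *Asymptotic lower bounds for Ramsey functions*, Discrete Math. 20 (1977), 69–76.
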